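\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\mathrm{d_h}}
\newcommand{\Vol}{\mathrm{vol}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\unifmod}{\mathrm{Unf}_{\alpha,C}(n)}
\newcommand{\poimod}{\mathrm{Poi}_{\alpha,C}(n)}

\begin{document}

\title{A Short Proof of the Spectral Gap Bound\\ for Random Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiwi and Mitsche proved that the normalized Laplacian of the giant component
of a random hyperbolic graph with parameter $\frac12<\alpha<1$ has spectral
gap $\Omega(n^{-(2\alpha-1)}/D)$, where $D$ is the diameter. We give a short
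and self-contained proof of their theorem. It replaces their multicommodity
flow by three averaging steps, and its only probabilistic input is a tail
bound for Poisson variables.

In the resulting estimate the diameter only affects a lower order term.
With one further concentration bound, the same argument shows that the exact
order of the gap is $n^{-(2\alpha-1)}\log n$.
\end{abstract}

\section{Introduction}

Random hyperbolic graphs were put forward by Krioukov et al.~\cite{KPKVB10}
as a geometric explanation for the power law degrees and the clustering seen
in many real networks. The geometry also creates bottlenecks, which slow down
random walks. This paper is about the spectral gap, the standard measure of
that effect.

We use the formulation of~\cite{GPP12}. Fix $\frac12<\alpha<1$ and $C\in\RR$,
and put $R=2\log n+C$. Let $B_O(R)$ be the open disk of radius $R$ around the
origin $O$ of the hyperbolic plane. Let $\mu$ be the probability measure on
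it under which the polar coordinates $(r,\theta)$ are independent, $\theta$
is uniform, and $r$ has density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$.
A graph $G=(V,E)$ from the model $\poimod$ is obtained as follows:
\begin{itemize}
\item The vertex set $V$ is a Poisson point process on $B_O(R)$ with
intensity $n\mu$.
\item Distinct vertices $p,q$ are adjacent if their hyperbolic distance
$\dist(p,q)$ is at most $R$. Writing $\Delta_{pq}\in[0,\pi]$ for the angle
between $p$ and $q$ at the origin, this distance is given by
\begin{equation}\label{eq:cosh}
\cosh\dist(p,q)=\cosh r_p\cosh r_q-\sinh r_p\sinh r_q\cos\Delta_{pq}.
\end{equation}
\end{itemize}
Conditioning on $|V|=n$ gives the model $\unifmod$. This multiplies failure
probabilities by at most $1/\Pr(|V|=n)=O(\sqrt n)$.

The vertices of radius at most $R/2$ form a clique. The component $H=(U,F)$
that contains them is called the \emph{center component}. With probability
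tending to one it is the giant component of $G$ (see~\cite{BFM15,KM18}; we do
not use this). Let $A$ be the adjacency matrix of $H$ and $T$ the diagonal
matrix of its degrees $d(v)$. The \emph{spectral gap} $\lambda_1(H)$ is the
second smallest eigenvalue of the normalized Laplacian $I-T^{-1/2}AT^{-1/2}$.
By the Rayleigh principle (see~\cite[\S1.2]{Chung97}),
\begin{equation}\label{eq:rayleigh}
\frac{1}{\lambda_1(H)}
 =\max_{f}\,\min_{\gamma\in\RR}\,
  \frac{\sum_{v\in U}d(v)(f(v)-\gamma)^2}{\calE(f)},
\qquad
\calE(f):=\sum_{uv\in F}(f(u)-f(v))^2,
\end{equation}
where $f$ ranges over the non-constant functions from $U$ to $\RR$. We call
$\calE(f)$ the \emph{energy} of $f$.

\bigskip
\noindent\textbf{Notation.}
Throughout, $\beta:=2\alpha-1\in(0,1)$, the diameter of $H$ is denoted by
$D$, and $n$ is assumed to be large. Implied constants depend on $\alpha$ and
$C$ only. An event holds \emph{asymptotically almost surely (a.a.s.)} if its
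probability is $1-o(1)$, and \emph{with extremely high probability (w.e.p.)}
if its probability is $1-n^{-\omega(1)}$. The \emph{volume} $\Vol(S)$ of a set
$S\subseteq V$ is the sum of the degrees of its elements. A \emph{sector}
consists of all points of $B_O(R)$ whose angular coordinate lies in a given
arc.

\subsection{Main contributions}

Our main contribution is a short proof of the following statement. Its last
sentence is the main theorem of Kiwi and Mitsche~\cite[Theorem~1]{KM18}.

\begin{theorem}\label{th:main}
Let $H$ be the center component of a graph chosen according to $\poimod$.
Then, w.e.p.,
\[
\frac{1}{\lambda_1(H)}=O\big(n^{\beta}+Dn^{\alpha\beta}\log^3 n\big).
\]
In particular, since $\alpha<1$ and $D\geq1$, w.e.p.\
$\lambda_1(H)=\Omega(n^{-(2\alpha-1)}/D)$.
\end{theorem}

The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:gap}. It assumes no
earlier result on random hyperbolic graphs. In particular, it needs no
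information on the size or the diameter of $H$, and it does not need the
volume of $H$ to be linear.

The proof is wasteful in just one place that matters. Repairing this and
inserting a known bound on $D$ gives a sharp result.

\begin{theorem}\label{th:sharp}
Let $H$ be the center component of a graph chosen according to $\unifmod$.
Then, a.a.s.\ $\lambda_1(H)=\Omega(n^{-(2\alpha-1)}\log n)$.
\end{theorem}

This is best possible. Indeed, the conductance bound
of~\cite[Lemma~2]{KM18} and Cheeger's inequality show that a.a.s.\
$\lambda_1(H)\leq\upsilon n^{-(2\alpha-1)}\log n$ for every function
$\upsilon=\upsilon(n)$ tending to infinity.

\subsection{Related work}

The proof in~\cite{KM18} uses the flow method of Diaconis and
Stroock~\cite{DS91} and Sinclair~\cite{Sinclair92}. It routes flow between all
pairs of vertices along paths of three types, and bounds the congestion
separately for five classes of edges. It also relies on a delicate estimate for
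the volume of sectors. We are not aware of another proof or of a later
improvement. The bound of~\cite{KM18} is the one quoted by Kiwi, Schepers and
Sylvester~\cite{KSS24}, who determined hitting and cover times, and it is used
by Fernley and Hirsch~\cite{FH26} in their recent study of the voter model.
Mixing times for the related model of scale-free percolation were studied
in~\cite{CS21}. The diameter was shown to be polylogarithmic
in~\cite{KM15,FK15}, and logarithmic in~\cite{MS19}.

Several of our ingredients come from earlier work. The weights of
Section~\ref{sec:prelim} are those that identify the model with a geometric
inhomogeneous random graph~\cite{BKL19}, and the estimates in that section are
crude versions of those in~\cite{GPP12}. Applying Cauchy--Schwarz along paths
is the basic step of~\cite{DS91}. The idea of first moving to radius about
$(\frac32-\alpha)R$, along a shortest path confined to a narrow sector, is
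from~\cite[\S4.2]{KM18}. There it is derived from the ``betweenness'' lemma of
Friedrich and Krohmer~\cite{FK15}. Our Lemma~\ref{lem:paths} is a version of
that argument. Edges between layers whose radii add up to about $R$ also appear
in~\cite{KM18}. What we add is Lemma~\ref{lem:heavy}, which disposes of all
vertices of large degree at once, and the pigeonhole argument of
Lemma~\ref{lem:hub}. Together they make both the flow and the volume estimate
unnecessary.

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim}
proves the two lemmas about the model that it requires. Theorem~\ref{th:main}
is proved in Section~\ref{sec:gap}, and Theorem~\ref{th:sharp} in
Section~\ref{sec:sharp}. Section~\ref{sec:conclusion} lists some open
questions.

\section{Overview of the proof}\label{sec:overview}

Each vertex gets a weight, which is roughly its expected degree. We cut the
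disk into narrow sectors, and in each of them choose an \emph{anchor}, a vertex
of weight about $n^{\beta/2}$. Given $f$, we bound the numerator
of~\eqref{eq:rayleigh} by going from the center outwards, in three steps.

First, vertices of weight about $x$ and vertices of weight about $n/x$ span a
complete bipartite graph with about $n^{2-2\alpha}$ edges. There are
$\Theta(\log n)$ edge-disjoint graphs of this kind, so one of them contains a
star that carries very little energy. We take $\gamma$ to be the value of $f$
at the center of this star. The leaves of the star are evenly joined to the
anchors, so $f$ is close to $\gamma$ on the anchors, on average. Second, a
vertex of small weight reaches the anchor of its sector by a shortest path
that essentially stays near that sector. Third, a vertex of large weight has a
constant fraction of its neighbors among the vertices of small weight, so its
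contribution can be charged to them.

The first step gains a factor $\log n$. This allows us to overestimate every
degree by the same factor, which is why no precise bound on volumes is needed.

\section{Preliminaries}\label{sec:prelim}

Put $N:=e^{R/2}=\Theta(n)$. The \emph{weight} of a point $p\in B_O(R)$ is
$w_p:=e^{(R-r_p)/2}\in(1,N]$. Note that $w_pw_q/N=e^{(R-r_p-r_q)/2}$.

\begin{lemma}\label{lem:adj}
The following hold for all $p,q\in B_O(R)$:
\begin{enumerate}[(i)]
\item If $\dist(p,q)\leq R$, then $\Delta_{pq}\leq5w_pw_q/N$.
\item If $\Delta_{pq}\leq w_pw_q/N$ and $2\leq w_p\leq N/2$, then
$\dist(p,q)\leq R$.
\item If $w_pw_q\geq N$, then $\dist(p,q)\leq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\Delta=\Delta_{pq}$, identity~\eqref{eq:cosh} can be written as
\[
\cosh\dist(p,q)=\sin^2(\Delta/2)\cosh(r_p+r_q)+\cos^2(\Delta/2)\cosh(r_p-r_q).
\]
In~(i), the first summand is at least $(\Delta/\pi)^2e^{r_p+r_q}/2$ and at most
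$e^R$. The claim follows as $\sqrt2\pi<5$. In~(ii), the first summand is at
most $\frac14\Delta^2e^{r_p+r_q}\leq\frac14e^R\leq\frac12\cosh R$. Moreover
$1\leq r_p\leq R-1$, so the second is at most $\cosh(R-1)\leq\frac12\cosh R$.
In~(iii) we have $r_p+r_q\leq R$, and the triangle inequality applies.
\end{proof}

Integrating the radial density gives, for $1\leq x\leq N$,
\begin{equation}\label{eq:tail}
\mu\{q:w_q>x\}=x^{-2\alpha}\Big(\frac{1-(x/N)^{2\alpha}}{1-N^{-2\alpha}}\Big)^2
\leq x^{-2\alpha}.
\end{equation}
Fix a point $p$ and $\tau\geq1$. The number of vertices of weight greater than
$\tau$ within distance $R$ of $p$ is a Poisson variable. By
Lemma~\ref{lem:adj}(i) and~\eqref{eq:tail}, its mean is at most
\begin{equation}\label{eq:mean}
n\int_{w_q>\tau}\frac{5w_pw_q}{\pi N}\,d\mu(q)\leq c\,w_p\tau^{-\beta},
\end{equation}
for a constant $c=c(\alpha,C)$. We will use the Chernoff bounds for a Poisson
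variable $X$ of mean $\kappa$:
\begin{equation}\label{eq:chernoff}
\Pr(X\geq t)\leq(e\kappa/t)^t\quad(t>0),
\qquad
\Pr(X\leq\kappa/2)\leq e^{-\kappa/8}.
\end{equation}
To pass from fixed points to vertices we use the Mecke
equation~\cite[Theorem~4.1]{LP17}, which says that
$\Ex\sum_{v\in V}g(v,V)=n\int\Ex\,g(p,V\cup\{p\})\,d\mu(p)$ for measurable
$g\geq0$.

For an integer $j\geq0$, the $j$-th \emph{layer} is
$V_j:=\{v\in V:2^j<w_v\leq2^{j+1}\}$.

\begin{lemma}\label{lem:counts}
W.e.p., the following hold:
\begin{enumerate}[(i)]
\item For every $j\geq0$ and every sector $\Phi$ whose angle $\phi\leq2\pi$
satisfies $\phi n4^{-\alpha j}\geq\log^2n$, we have
$|V_j\cap\Phi|=\Theta(\phi n4^{-\alpha j})$.
\item Every vertex $v$ has $d(v)\leq w_v\log n$. If $w_v\geq\log^2n$, then
$d(v)\leq3cw_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\phi n4^{-\alpha j}\geq\frac12\log^2n$. Then $2^j=o(N)$, so
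by~\eqref{eq:tail} the Poisson variable $|V_j\cap\Phi|$ has mean
$\Theta(\phi n4^{-\alpha j})$. By~\eqref{eq:chernoff}, it lies between one half
and three times its mean, except with probability $e^{-\Omega(\log^2n)}$. Take
a union bound over the $O(\log n)$ layers and the $O(n^2)$ sectors bounded by
multiples of $2\pi/n$. Any sector as in~(i) has $\phi\geq(\log^2n)/n$. It
therefore lies between two of these special sectors with angles in
$[\phi/2,2\phi]$, which proves~(i).

By~\eqref{eq:mean} with $\tau=1$, a vertex added at $p$ has a Poisson degree of
mean at most $cw_p$. By~\eqref{eq:chernoff}, this degree exceeds $w_p\log n$
with probability at most $(ec/\log n)^{\log n}$, and exceeds $3cw_p$ with
probability at most $(e/3)^{3cw_p}$. By the Mecke equation, the expected number
of vertices violating~(ii) is $n^{-\omega(1)}$.
\end{proof}

\section{Spectral gap}\label{sec:gap}

In this section we assume that the conclusions of Lemma~\ref{lem:counts} hold.
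Everything that follows is deterministic. Let
\[
\ell:=\big\lfloor\tfrac{\beta}{2}\log_2n\big\rfloor,
\qquad
M:=\big\lfloor n4^{-\alpha\ell}/\log^2n\big\rfloor .
\]
Then $2^\ell=\Theta(n^{\beta/2})$ and $n/M=\Theta(n^{\alpha\beta}\log^2n)$.
Since $\alpha<1$, it follows that
\begin{equation}\label{eq:narrow}
1/M=o(4^\ell/N).
\end{equation}
Partition the disk into consecutive sectors $S_1,\ldots,S_M$ of angle $2\pi/M$,
with indices taken modulo $M$. By Lemma~\ref{lem:counts}(i), we have
$|V_j\cap S_i|=\Theta(4^{-\alpha j}n/M)$ for all $i$ and all $j\leq\ell$. In
particular, we can choose an \emph{anchor} $a_i\in V_\ell\cap S_i$ for each
$i$.

Call the vertices of $L:=V_0\cup\cdots\cup V_\ell$ \emph{light} and all others
\emph{heavy}, and put $\sigma:=\max_i\Vol(L\cap S_i)$. For each $i$,
\begin{equation}\label{eq:weights}
\sum_{v\in L\cap S_i}w_v=O(n/M)\sum_{j\leq\ell}2^{-\beta j}=O(n/M).
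\end{equation}
Hence Lemma~\ref{lem:counts}(ii) gives
\begin{equation}\label{eq:sigma}
\sigma=O\big((n/M)\log n\big).
\end{equation}
We will repeatedly use the inequality
\begin{equation}\label{eq:square}
f(u)^2\leq2(f(u)-f(v))^2+2f(v)^2 .
\end{equation}

\subsection{Anchors}

\begin{lemma}\label{lem:hub}
All anchors belong to $U$. Moreover, for every $f:U\to\RR$ there is a vertex
$z\in U$ such that
\[
\sum_{i=1}^M(f(a_i)-f(z))^2
 =O\Big(1+\frac{M}{n^{2-2\alpha}\log n}\Big)\calE(f).
\]
\end{lemma}
\begin{proof}
Let $J:=\lceil\log_2N\rceil$, and let $K$ be the set of integers $k$ with
$n^{\alpha/2}\leq2^k\leq n^{(1+\alpha)/4}$. Since
$\frac\beta2<\frac\alpha2<\frac{1+\alpha}4<\frac12$, we have
$|K|=\Theta(\log n)$, and $\ell<k<J/2$ for all $k\in K$.

Consider any $k\in K$. As
$n4^{-\alpha k}\geq n4^{-\alpha(J-k)}=\Omega(n^{(1-\alpha)^2})$,
Lemma~\ref{lem:counts}(i) applies to the whole layers $V_k$ and $V_{J-k}$. It
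gives
\begin{equation}\label{eq:biclique}
|V_k|=\Theta(n4^{-\alpha k}),
\qquad
|V_k|\cdot|V_{J-k}|=\Theta(n^{2-2\alpha}).
\end{equation}
By Lemma~\ref{lem:adj}(iii), these two layers are completely joined. The
vertices of $V_{J-k}$ have weight greater than $\sqrt N$, that is, radius less
than $R/2$. So both layers are contained in $U$.

Let $\psi:=2^{\ell+k}/N=o(1)$, and let $W_i$ be the set of vertices of $V_k$
within angle $\psi$ of $a_i$. By Lemma~\ref{lem:adj}(ii), they are all adjacent
to $a_i$. Since
$\psi n4^{-\alpha k}=\Theta((\sqrt n/2^k)^\beta)=\Omega(n^{\beta(1-\alpha)/4})$,
Lemma~\ref{lem:counts}(i) gives $|W_i|=\Theta(\psi|V_k|)$. In particular, $W_i$
is non-empty and $a_i\in U$. Also, $\psi\geq1/M$ by~\eqref{eq:narrow}, so each
vertex belongs to $O(\psi M)$ of the sets $W_i$.

Now let $f$ be given. For different $k\in K$, the complete bipartite graphs
between $V_k$ and $V_{J-k}$ are edge-disjoint. One of them therefore carries
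energy at most $\calE(f)/|K|$. For this $k$, some $z\in V_{J-k}$ satisfies
\[
\sum_{b\in V_k}(f(b)-f(z))^2\leq\frac{\calE(f)}{|K|\cdot|V_{J-k}|}.
\]
Subtracting a constant from $f$, we may assume that $f(z)=0$.
Average~\eqref{eq:square}, applied to the edge $a_ib$, over $b\in W_i$, and
then sum over $i$. These edges are all distinct, so
\[
\sum_if(a_i)^2
 \leq2\calE(f)+2\sum_i\frac1{|W_i|}\sum_{b\in W_i}f(b)^2
 \leq2\calE(f)+O\Big(\frac{M}{|V_k|}\Big)\sum_{b\in V_k}f(b)^2 .
\]
The last two displays and~\eqref{eq:biclique} prove the lemma.
\end{proof}

\subsection{Light vertices}

\begin{lemma}\label{lem:paths}
For every $f:U\to\RR$,
\[
\sum_{i=1}^M\ \sum_{v\in U\cap L\cap S_i}d(v)(f(v)-f(a_i))^2
 \leq6\sigma D\,\calE(f).
\]
\end{lemma}
\begin{proof}
Let $Z_i\supseteq S_i$ be the closed sector bounded by the rays through
$a_{i-1}$ and $a_{i+1}$. We claim that every $v\in U\cap S_i$ is joined to
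$a_i$ by a shortest path with at most one vertex outside $Z_i$.

Every point of $Z_i$ is within angle $4\pi/M$ of $a_i$, and
$4\pi/M\leq4^\ell/(5N)$ by~\eqref{eq:narrow}. So, by Lemma~\ref{lem:adj}(ii),
every vertex of $Z_i\setminus\{a_i\}$ of weight at least $2^\ell/5$ is adjacent
to $a_i$. This includes $a_{i-1}$ and $a_{i+1}$.

Take any shortest path from $v$ to $a_i$. If it leaves $Z_i$, let $y$ be its
first vertex outside $Z_i$, and let $x$ be the preceding vertex. Then $x$ is
neither equal nor adjacent to $a_i$, so $w_x<2^\ell/5$. The shorter arc from
$\theta_x$ to $\theta_y$ contains $\theta_a$ for some
$a\in\{a_{i-1},a_{i+1}\}$. By Lemma~\ref{lem:adj}(i),
\[
\Delta_{ay}\leq\Delta_{xy}\leq5w_xw_y/N\leq w_aw_y/N,
\]
so $y$ is adjacent to $a$ by Lemma~\ref{lem:adj}(ii). Thus, either the path
ends with the edge $ya_i$, or its part from $y$ onwards can be replaced by
$y,a,a_i$ without making it longer. This proves the claim.

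Let $\calE_i(f)$ be the energy carried by the edges of $H$ that have an
endvertex in $Z_i$. The path in the claim uses only such edges, and at most $D$
of them. By Cauchy--Schwarz, $(f(v)-f(a_i))^2\leq D\calE_i(f)$. Hence the
$i$-th inner sum in the statement is at most $\sigma D\calE_i(f)$. Finally,
$Z_i\subseteq S_{i-1}\cup S_i\cup S_{i+1}$, so each vertex lies in at most
three of the $Z_i$, and $\sum_i\calE_i(f)\leq6\calE(f)$.
\end{proof}

\subsection{Heavy vertices}

\begin{lemma}\label{lem:heavy}
For every $f:U\to\RR$,
\[
\sum_{u\in U\setminus L}d(u)f(u)^2
 =O\Big(\calE(f)+\sum_{v\in U\cap L}d(v)f(v)^2\Big).
\]
\end{lemma}
\begin{proof}
Let $u$ be heavy. By Lemma~\ref{lem:counts}(i), there are $\Theta(w_u)$
vertices of $V_1$ within angle $w_u/N$ of $u$. They are light, and they are
adjacent to $u$ by Lemma~\ref{lem:adj}(ii). On the other hand, $d(u)\leq3cw_u$
by Lemma~\ref{lem:counts}(ii). So a constant fraction of the neighbors of $u$
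are light. Now sum~\eqref{eq:square} over all edges $uv\in F$ with $u$ heavy
and $v$ light.
\end{proof}

\subsection{Combining the three steps}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f:U\to\RR$ be non-constant, and let $z$ be the vertex given by
Lemma~\ref{lem:hub}. Subtracting a constant, assume that $f(z)=0$.
By~\eqref{eq:square} and Lemma~\ref{lem:paths},
\[
\sum_{v\in U\cap L}d(v)f(v)^2\leq12\sigma D\,\calE(f)+2\sigma\sum_if(a_i)^2 .
\]
Lemma~\ref{lem:hub} bounds the last sum, and Lemma~\ref{lem:heavy} accounts for
the heavy vertices. Since $\sigma,D\geq1$, we obtain from~\eqref{eq:rayleigh}
that
\begin{equation}\label{eq:final}
\frac1{\lambda_1(H)}=O\Big(\sigma D+\frac{\sigma M}{n^{2-2\alpha}\log n}\Big).
\end{equation}
By~\eqref{eq:sigma}, the first term is $O(Dn^{\alpha\beta}\log^3n)$ and the
second is $O(n^{\beta})$.
\end{proof}

\section{The exact order of the gap}\label{sec:sharp}

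Nothing in this section is needed for Theorem~\ref{th:main}. We keep the
notation of Section~\ref{sec:gap}, and remove the logarithm
from~\eqref{eq:sigma}.

\begin{lemma}\label{lem:volume}
In $\poimod$, with probability $1-O(1/n)$ we have $\sigma=O(n/M)$.
\end{lemma}
\begin{proof}
Put $m:=n/M$ and $\tau:=n^{\alpha\beta/8}$, and call a vertex \emph{small} if
its weight is at most $\tau$. Let $c_1:=\max\{ec,16/(\alpha\beta^2)\}$.
By~\eqref{eq:mean} and~\eqref{eq:chernoff}, a vertex added at $p$ has $c_1w_p$
or more neighbors that are not small with probability at most
$\tau^{-\beta c_1}\leq n^{-2}$. By the Mecke equation, with probability at
least $1-1/n$ every vertex $v$ has fewer than $c_1w_v$ such neighbors. Also,
w.e.p.\ every vertex $v$ that is not small has degree $O(w_v)$, by
Lemma~\ref{lem:counts}(ii). In view of~\eqref{eq:weights}, it remains to show
the following for each $i$: w.e.p., there are $O(m)$ pairs $(v,u)$ of adjacent
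small vertices with $v\in S_i$.

By Lemma~\ref{lem:adj}(i), such a pair spans an angle of at most
$\eta:=5\tau^2/N$. Cut $S_i$ into $t=\Theta(m/\tau^2)$ equal subsectors, each of
angle between $2\eta$ and $4\eta$. Let $X_s$ count the pairs with $v$ in the
$s$-th subsector. By the Mecke equation, \eqref{eq:tail} and~\eqref{eq:mean},
we have $\Ex X_s=O(\tau^2)$. The variable $X_s$ depends only on the vertices
within angle $\eta$ of the $s$-th subsector. Hence the $X_s$ with $s$ of a given
parity are independent. By~\eqref{eq:chernoff}, w.e.p.\ each of these widened
subsectors contains $O(\tau^2)$ vertices. So w.e.p.\ $X_s\leq b$ for all $s$,
for a deterministic $b=\Theta(\tau^4)$.

Consider the sum of $\min\{X_s,b\}$ over all $s$ of one parity. Its mean is
$O(t\tau^2)=O(m)$. By Hoeffding's inequality~\cite{Hoeffding63}, it exceeds its
mean by more than $m$ with probability at most
\[
\exp\big(-2m^2/(tb^2)\big)=\exp\big(-\Omega(m/\tau^6)\big)
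 =\exp\big(-\Omega(n^{\alpha\beta/4})\big).
\]
Adding the sums for the two parities completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
By~\eqref{eq:final} and Lemma~\ref{lem:volume}, in $\poimod$ we have, with
probability $1-O(1/n)$,
\begin{equation}\label{eq:sharp}
\frac1{\lambda_1(H)}=O\Big(\frac{n^\beta}{\log n}+Dn^{\alpha\beta}\log^2n\Big).
\end{equation}
Hence~\eqref{eq:sharp} holds a.a.s.\ in $\unifmod$. M\"uller and
Staps~\cite[Theorem~1]{MS19} proved that for $\frac12<\alpha<1$, a.a.s.\ every
component of a graph from $\unifmod$ has diameter $O(\log n)$. So the first
term in~\eqref{eq:sharp} dominates.
\end{proof}

Any bound of the form $D=n^{o(1)}$ would do in the last step. Thus
Theorem~\ref{th:sharp} also holds in $\poimod$, by the polylogarithmic diameter
bound of~\cite{FK15} as stated for that model in~\cite[\S3]{KM18}.

\section{Conclusion and outlook}\label{sec:conclusion}

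The spectral gap of the center component has order $n^{-(2\alpha-1)}\log n$,
and Lemma~\ref{lem:hub} explains both factors. Each pair of complementary
layers spans about $n^{2-2\alpha}$ edges, to be compared with a volume of order
$n$, and there are $\Theta(\log n)$ such pairs.

It would be interesting to know whether $\lambda_1(H)n^{2\alpha-1}/\log n$
converges in probability, and whether the mixing time of the lazy random walk
has the same order as $1/\lambda_1(H)$. One may also ask for analogous results
on geometric inhomogeneous random graphs of higher dimension.
Lemma~\ref{lem:paths} would need a replacement there, because it uses the fact
that an edge cannot leave a sector without passing over one of its two bounding
rays.

\end{document}
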